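\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sign}{\mathrm{sign}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{\bf Short Proofs of the Free Transportation, Log-Sobolev and HWI Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We simplify the proofs of the one-dimensional free transportation, Log-Sobolev and HWI inequalities of Ledoux and Popescu, including their sharp and extended forms. The density of the equilibrium measure and its singular integral equation are not used, and no reduction to smooth or compactly supported measures is made. For potentials which are uniformly convex only at infinity, the transportation inequality is reduced to one pointwise estimate. We also derive the free Poincar\'e inequality from a maximum principle.
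\end{abstract}

\section{Introduction}

A probability measure with a uniformly convex potential satisfies Talagrand's transportation inequality \cite{T}, the logarithmic Sobolev inequality, and the HWI inequality of Otto and Villani \cite{OV}. Cordero-Erausquin \cite{CE} showed how to obtain all three by direct mass transportation arguments.

In one-dimensional free probability, entropy is replaced by the energy
\[
E(\mu)=\int V\,d\mu-\iint\log|x-y|\,\mu(dx)\mu(dy),
\]
and the reference measure by the minimizer $\mu_V$ of $E$. If $V(x)-\rho x^2$ is convex and $\rho>0$, the three inequalities read
\begin{equation}\label{intro}
\rho\,W_2^2(\mu,\mu_V)\le E(\mu)-E(\mu_V)\le \sqrt{I(\mu)}\,W_2(\mu,\mu_V)-\rho\,W_2^2(\mu,\mu_V)\le\frac{I(\mu)}{4\rho},
\end{equation}
where $W_2$ is the Wasserstein distance and $I$ is the relative free Fisher information. The transportation inequality is due to Biane and Voiculescu \cite{BV} for the semicircular law and to Hiai, Petz and Ueda \cite{HPU} in general. The Log-Sobolev inequality is due to Biane \cite{B}. For general $V$ these proofs, like those of \cite{L}, rely on random matrices. Popescu \cite{P} gave a direct proof of the transportation inequality.

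The central result of Ledoux and Popescu \cite[Theorems 2, 4 and 5]{LP} establishes all of \eqref{intro} by mass transportation. It also gives versions for $W_p$, the HWI inequality for every real $\rho$, and a transportation inequality for convex potentials which are uniformly convex only at infinity. This is the result we reprove.

The algebra in \cite{LP} is brief. It applies $\log r\le r-1$ to difference quotients of the monotone transport map, and we keep it. The work lies in three other places, and our purpose is to remove it.
\begin{enumerate}
\item In \cite{LP}, the Log-Sobolev and HWI inequalities are proved for smooth compactly supported densities, and the general case is referred to the approximations of \cite{HPU}. The later version in \cite{CHSV} assumes bounded H\"older densities. We treat every measure directly. The difference quotients are nonnegative, so monotone convergence does the job of smoothness, and Fatou's lemma does the job of moment assumptions.
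\item The longest step in \cite{LP} is the case of uniform convexity at infinity. It bounds the variance of the displacement, recovers the mean through a weighted Cauchy--Schwarz inequality, and uses the equations for the endpoints of the support. We integrate a single pointwise estimate instead. This also weakens the hypothesis to quadratic growth, which is necessary.
\item The transportation proof in \cite{LP} starts from a principal value equation for $\mu_V$, justified by an explicit formula for its density. Minimality of $\mu_V$ is enough.
\end{enumerate}
We claim no new idea in the third point. Displacement convexity is due to McCann \cite{M}, it is known for the logarithmic energy \cite{Bl,CFP}, and using it at a minimizer is standard \cite{AGS}. The simplification lies mainly in the first two points.

Sections 2, 3 and 4 treat the transportation, Log-Sobolev and HWI inequalities. Section 5 is a complement on the free Poincar\'e inequality \cite[Theorem 8]{LP}. We do not revisit the parts of \cite{LP} on Pinsker-type inequalities, the second Poincar\'e inequality, Jacobi operators or the half-line.

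\section{Transportation Inequality}

A potential is a lower semicontinuous function $V:\R\to\R$ such that
\begin{equation}\label{growth}
V(x)-2\log|x|\to\infty\quad\text{as }|x|\to\infty .
\end{equation}
In particular $V$ is bounded below. We set $E(\mu)=+\infty$ unless both integrals defining it converge absolutely, so measures of finite energy have no atoms. From potential theory we need the basic existence theorem.

\begin{theorem}[{\cite[Theorem I.1.3]{ST}}]\label{t:ST}
The energy $E$ has a unique minimizer $\mu_V$ among probability measures on $\R$. It has finite energy and compact support. For some constant $F$, the function
\[
\Phi(x)=V(x)-2\int\log|x-y|\,\mu_V(dy)
\]
satisfies $\Phi\ge F$ Lebesgue almost everywhere on $\R$, and $\Phi\le F$ everywhere on the support of $\mu_V$.
\end{theorem}

If $V$ is convex, the support is an interval $[a,b]$, by the following classical argument. On the closure of a bounded gap in the support, $\Phi$ would be strictly convex and at most $F$ at both ends. It would then be less than $F$ throughout the gap, which is impossible.

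For the equality cases, recall that when $V(x)=\rho x^2$ with $\rho>0$, the measure $\mu_V$ is the semicircular law with density $\frac{\rho}{\pi}\sqrt{(2/\rho-x^2)_+}$.

Given an atomless probability measure $\mu$, let $X$ and $Y$ be the quantile functions of $\mu_V$ and $\mu$, evaluated at the same uniform random variable. Then $X$ is bounded, and the Wasserstein distances are given by
\[
W_p^p(\mu,\mu_V)=\E|Y-X|^p,\qquad p\ge1
\]
(see \cite[Section 2.2]{Vi}). Let $(\bar X,\bar Y)$ be an independent copy of $(X,Y)$ and put
\[
R=\frac{Y-\bar Y}{X-\bar X}.
\]
By monotonicity, $0<R<\infty$ almost surely. If $E(\mu)<\infty$, then $\log R$ is integrable and
\begin{equation}\label{diff}
E(\mu)-E(\mu_V)=\E\big[V(Y)-V(X)\big]-\E\log R .
\end{equation}

For $V$ of class $C^1$ and $p>1$, write
\[
B(x,y)=V(y)-V(x)-V'(x)(y-x),\qquad
c_p=\inf_{z\in\R}\big(|1+z|^p-|z|^p-p\,\sign(z)|z|^{p-1}\big).
\]
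Thus $c_p\ge0$ and $c_2=1$. The convexity hypotheses below enter through the bound
\begin{equation}\label{B}
B(x,y)\ge\kappa\,|y-x|^p\quad\text{for all }x,y\in\R .
\end{equation}
It holds with $p=2$ and $\kappa=\rho$ if $V(x)-\rho x^2$ is convex and $\rho\in\R$. It holds with $\kappa=c_p\rho$ if $V(x)-\rho|x|^p$ is convex and $\rho\ge0$: take $z=x/(y-x)$ in the definition of $c_p$.

\begin{theorem}[Transportation inequality]\label{t:T}
Let $V$ be a $C^1$ potential and $\mu$ any probability measure on $\R$.
\begin{enumerate}
\item If $V(x)-\rho x^2$ is convex for some $\rho>0$, then
\[
\rho\,W_2^2(\mu,\mu_V)\le E(\mu)-E(\mu_V).
\]
For $V(x)=\rho x^2$, translates of $\mu_V$ give equality.
\item Suppose that $V$ is $C^2$ and convex, with $\liminf_{|x|\to\infty}V(x)/x^2>0$. (The last condition holds if $V''\ge\rho>0$ outside a bounded set.) Then, for a constant $C>0$ depending only on $V$,
\[
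C\,W_2^2(\mu,\mu_V)\le E(\mu)-E(\mu_V).
\]
\item If $V(x)-\rho|x|^p$ is convex for some $\rho>0$ and $p>1$, then
\[
c_p\rho\,W_p^p(\mu,\mu_V)\le E(\mu)-E(\mu_V).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
In all three cases $V$ is convex, and we may assume $E(\mu)<\infty$. For $0<t\le1$, compare the energy of the law of $X+t(Y-X)$ with the minimum. This gives
\[
\E\,\frac{\log\big(1+t(R-1)\big)}{t}\le\E\,\frac{V\big(X+t(Y-X)\big)-V(X)}{t}.
\]
Both integrands are integrable at $t=1$. As $t\downarrow0$, the left one increases and the right one decreases. By monotone convergence,
\begin{equation}\label{first}
\E[R-1]\le\E\big[V'(X)(Y-X)\big],
\end{equation}
and both sides lie between $-1$ and $\E[V(Y)-V(X)]<\infty$. With $h(r)=r-1-\log r\ge0$, equations \eqref{diff} and \eqref{first} yield
\begin{equation}\label{lower}
E(\mu)-E(\mu_V)\ge\E\,B(X,Y)+\E\,h(R).
\end{equation}

\emph{Parts 1 and 3} follow from \eqref{lower} and \eqref{B}. For $V(x)=\rho x^2$ and $Y=X+m$, both sides in part 1 equal $\rho m^2$, since $\E X=0$.

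\emph{Part 2.} Taking $Y=2X-\E X$ in \eqref{first} gives $1\le\E[V'(X)(X-\E X)]$. So $V'$ is not constant on the support $[a,b]$. Hence there are $x_0\in[a,b]$ and $\delta>0$ with $V''\ge2\delta$ on $[x_0-2\delta,x_0+2\delta]$. The set $A=[x_0-\delta,x_0+\delta]$ has $\mu_V(A)>0$.

For suitable $\gamma>0$ and $M\ge2\max(\delta,b-a)$, we have
\begin{align}
B(x,x+u)&\ge\gamma u^2 &&\text{for }x\in[a,b],\ |u|\ge M,\label{i}\\
B(x,x+v)&\ge\delta\min(|v|,\delta)^2 &&\text{for }x\in A,\ v\in\R,\label{ii}\\
h(r)&\ge\tfrac18\min(|r-1|,1)^2 &&\text{for }r>0.\label{iii}
\end{align}
The first bound is the quadratic growth of $V$. The other two follow from Taylor's formula, since a convex function grows as one moves away from its minimum.

Return to a general $\mu$, and put $u=Y-X$ and $v=\bar Y-\bar X$. We claim that
\begin{equation}\label{pointwise}
c\,u^2\,\mathbf 1_{\{\bar X\in A\}}\le B(X,Y)+B(\bar X,\bar Y)+h(R),
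\qquad c=\min\Big(\gamma,\frac{\delta^3}{M^2},\frac1{8M^2}\Big).
\end{equation}
The three terms on the right are nonnegative, and when $\bar X\in A$ one of them suffices:
\begin{itemize}
\item If $|u|\ge M$, use \eqref{i}.
\item If $|u|<M$ and $|v|\ge|u|/2$, then $\min(|v|,\delta)\ge\delta|u|/M$; use \eqref{ii}.
\item If $|u|<M$ and $|v|<|u|/2$, then $|R-1|=|u-v|/|X-\bar X|\ge|u|/M$; use \eqref{iii}.
\end{itemize}
Now take expectations in \eqref{pointwise}. Since $u$ and $\bar X$ are independent, \eqref{lower} gives
\[
c\,\mu_V(A)\,W_2^2(\mu,\mu_V)\le2\big(E(\mu)-E(\mu_V)\big).\qedhere
\]
\end{proof}

\begin{remark}
\begin{enumerate}
\item The growth condition in part 2 is necessary. For translates of $\mu_V$, the inequality implies $Cm^2\le\max\big(V(a+m),V(b+m)\big)-\E V(X)$, which forces quadratic growth.
\item For $p\ge2$ we have $c_p>0$. Indeed, the function defining $c_p$ is continuous and positive, and by Taylor's formula it is at least $p(p-1)/2$ for $|z|\ge2$. For $1<p<2$ it tends to $0$ at infinity, so $c_p=0$, contrary to what is printed in \cite{LP}. Nothing is lost, because in that range no $C^2$ potential has $V(x)-\rho|x|^p$ convex with $\rho>0$.
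\item The Brunn--Minkowski inequality \cite[Theorem 6]{LP} needs no simplification, and we only record its proof. Suppose $sV_1(x)+(1-s)V_2(y)\ge V_3(sx+(1-s)y)$ for some $s\in(0,1)$ and all $x,y$. Let $X_1,X_2$ be the quantile functions of $\mu_{V_1},\mu_{V_2}$. By concavity of the logarithm, the law of $sX_1+(1-s)X_2$ has $V_3$-energy at most $sE_{V_1}(\mu_{V_1})+(1-s)E_{V_2}(\mu_{V_2})$. Hence so does $\mu_{V_3}$.
\end{enumerate}
\end{remark}

\section{Log-Sobolev Inequality}

Suppose that $\mu$ has a density in $L^3(\R)$. By the theorem of M.~Riesz (see \cite[Chapter II]{S}), the functions
\[
H_\varepsilon\mu(y)=\int_{|y-z|>\varepsilon}\frac{2}{y-z}\,\mu(dz)
\]
converge in $L^3(\R)$, as $\varepsilon\downarrow0$, to the Hilbert transform $H\mu$. For $q>1$, define as in \cite{LP}
\[
I_q(\mu)=\int|V'-H\mu|^q\,d\mu,\qquad I=I_2.
\]
If $\mu$ has no density in $L^3(\R)$, set $I_q(\mu)=+\infty$.

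\begin{theorem}[Log-Sobolev inequality]\label{t:LS}
Let $V$ be a $C^1$ potential and $\mu$ any probability measure on $\R$.
\begin{enumerate}
\item If $V(x)-\rho x^2$ is convex for some $\rho>0$, then
\[
E(\mu)-E(\mu_V)\le\frac1{4\rho}\,I(\mu).
\]
For $V(x)=\rho x^2$, translates of $\mu_V$ give equality.
\item If $V(x)-\rho|x|^p$ is convex for some $\rho>0$ and $p\ge2$, and $1/p+1/q=1$, then
\[
E(\mu)-E(\mu_V)\le\frac{1}{q\,(p\,c_p\rho)^{q/p}}\,I_q(\mu).
\]
\end{enumerate}
\end{theorem}

This theorem and the next one both come from the following statement. It assumes no convexity of $V$, and no moments or smoothness of $\mu$.

\begin{proposition}\label{p:upper}
Let $\mu$ have a density in $L^3(\R)$, and let $Z$ be an integrable random variable with
\begin{equation}\label{Z}
V(Y)-V(X)-(Y-X)\,H\mu(Y)\le Z .
\end{equation}
Then $E(\mu)-E(\mu_V)\le\E Z$.
\end{proposition}

\begin{proof}
The density lies in $L^1\cap L^3\subset L^{3/2}$, so $H_\varepsilon\mu\to H\mu$ in $L^1(\mu)$ by H\"older's inequality. Let $f$ be bounded and nondecreasing. By symmetry,
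\[
\E\big[f(Y)H_\varepsilon\mu(Y)\big]=\E\Big[\frac{f(Y)-f(\bar Y)}{Y-\bar Y}\,\mathbf 1_{\{|Y-\bar Y|>\varepsilon\}}\Big].
\]
The quotient is nonnegative, so monotone convergence gives
\begin{equation}\label{sym}
\E\big[f(Y)H\mu(Y)\big]=\E\,\frac{f(Y)-f(\bar Y)}{Y-\bar Y}.
\end{equation}

We apply this twice. First, since $\mu$ has no atoms, $X$ is a bounded nondecreasing function of $Y$. Hence
\[
\E\big[X\,H\mu(Y)\big]=\E[1/R]<\infty .
\]
Second, take $f_n(y)=\max(-n,\min(y,n))$, for which the right side of \eqref{sym} is at most $1$. Since $V$ is bounded below, \eqref{Z} shows that $Y H\mu(Y)$ has an integrable negative part. This negative part dominates that of $f_n(Y)H\mu(Y)$, so Fatou's lemma gives
\[
\E\big[Y\,H\mu(Y)\big]\le1 .
\]

Now $V(Y)$ is integrable by \eqref{Z}, and then so is $\log^+|Y-\bar Y|$ by \eqref{growth}. Since $\log R\ge1-1/R$, it follows that $\log R$ is integrable and $E(\mu)<\infty$. Finally,
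\[
\E\big[(Y-X)H\mu(Y)\big]\le\E[1-1/R]\le\E\log R .
\]
Taking expectations in \eqref{Z} and comparing with \eqref{diff} finishes the proof.
\end{proof}

The symmetrization \eqref{sym} is familiar for smooth $f$, where it identifies $H\mu$ as Voiculescu's conjugate variable \cite{Vo}. The point here is that monotonicity of $f$ suffices.

\begin{proof}[Proof of Theorem \ref{t:LS}]
We may assume $I_q(\mu)<\infty$, with $p=q=2$ in part 1. Put $\xi=V'(Y)-H\mu(Y)$, so that $\E|\xi|^q=I_q(\mu)$. By \eqref{B}, the left side of \eqref{Z} equals
\begin{equation}\label{xi}
\xi\,(Y-X)-B(Y,X)\le|\xi|\,|Y-X|-\kappa\,|Y-X|^p .
\end{equation}
By Young's inequality this is at most $Z=|\xi|^q/\big(q(p\kappa)^{q/p}\big)$. Proposition \ref{p:upper} gives both parts.

For $V(x)=\rho x^2$, the semicircular law satisfies $H\mu_V(x)=2\rho x$ on its support. So $Y=X+m$ gives $\xi=2\rho m$, and both sides in part 1 equal $\rho m^2$.
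\end{proof}

\begin{remark}
In \cite{LP}, the constant of part 2 is printed as $k_p\rho^{-q/p}$ with $k_p=(pc_p)^{q/p}/q$. The sign of the exponent in $k_p$ is a misprint: the use of Young's inequality there also requires $(pc_p)^{-q/p}/q$.

The printed value is false in general. Take $V(x)=|x|^p-pm^{p-1}x$, fix a centered semicircular law $\mu$, and let $m\to\infty$. Then $I_q(\mu)\sim p^qm^p$. Comparison with the translate of $\mu$ by $m$ gives $E(\mu)-E(\mu_V)\ge(p-1+o(1))m^p$. The printed value would therefore force $p^2c_p\ge1$. But $z=-1/2$ shows that $c_p\le p2^{1-p}$, so this fails for $p=12$.
\end{remark}

\section{HWI Inequality}

In the next statement, the right-hand sides are read as $+\infty$ if the information or the distance is infinite. When the coefficient $\rho$ or $c_p\rho$ is positive, finite information already implies finite distance, by Theorems \ref{t:LS} and \ref{t:T}.

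\begin{theorem}[HWI inequality]\label{t:HWI}
Let $V$ be a $C^1$ potential and $\mu$ any probability measure on $\R$.
\begin{enumerate}
\item If $V(x)-\rho x^2$ is convex for some $\rho\in\R$, then
\[
E(\mu)-E(\mu_V)\le\sqrt{I(\mu)}\,W_2(\mu,\mu_V)-\rho\,W_2^2(\mu,\mu_V).
\]
For $V(x)=\rho x^2$ with $\rho>0$, translates of $\mu_V$ give equality.
\item If $V(x)-\rho|x|^p$ is convex for some $\rho\ge0$ and $p>1$, and $1/p+1/q=1$, then
\[
E(\mu)-E(\mu_V)\le I_q(\mu)^{1/q}\,W_p(\mu,\mu_V)-c_p\rho\,W_p^p(\mu,\mu_V).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Assume that the information and the distance are finite. The bound \eqref{xi} holds for either sign of $\kappa$, and its right side is integrable. Take this right side as $Z$ in Proposition \ref{p:upper}, and apply H\"older's inequality to $\E\big[|\xi|\,|Y-X|\big]$. For $V(x)=\rho x^2$ and $Y=X+m$, part 1 reads $\rho m^2\le2\rho m^2-\rho m^2$.
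\end{proof}

\section{Poincar\'e Inequality}

The proof of the next theorem in \cite{LP} has two steps. The first bounds $\mu_V$ from below by means of the formula for its density. The second computes a double integral through generating functions. Operator proofs and refinements appear in \cite{LP2,HP}.

We keep the two steps. For the first we use the standard maximum principle for the half-Laplacian. For the second we recognize Douglas's integral on the circle \cite{D}; the splitting of the kernel which does this is implicit in \cite{LP2}.

\begin{theorem}[Poincar\'e inequality]
Suppose that $V(x)-\rho x^2$ is convex for some $\rho>0$, and let $[a,b]$ be the support of $\mu_V$. For every $\phi\in C^1([a,b])$,
\[
\int(\phi')^2d\mu_V\ge\frac{\rho}{2\pi^2}\int_a^b\!\!\int_a^b\Big(\frac{\phi(x)-\phi(y)}{x-y}\Big)^2
\frac{(a+b)(x+y)-2ab-2xy}{2\sqrt{(x-a)(b-x)(y-a)(b-y)}}\,dx\,dy .
\]
Equality holds if $V(x)=\rho(x-\alpha)^2+\beta$ and $\phi$ is affine.
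\end{theorem}

\begin{proof}
An affine change of variable reduces the statement to $[a,b]=[-1,1]$. Let $\sigma$ be the semicircular law on $[-1,1]$, which is the equilibrium measure of $2x^2$. We first show that $\nu=\mu_V-\frac\rho2\sigma$ is nonnegative.

By Theorem \ref{t:ST}, for almost every $x\in[-1,1]$,
\[
2\int\log|x-y|\,\nu(dy)=V(x)-\rho x^2+\text{const}.
\]
Let $w$ be the convolution of $\nu$ with a smooth probability density supported in $[-\varepsilon,\varepsilon]$. Then $L(x)=\int\log|x-y|\,w(y)\,dy$ is convex on $J=(-1+\varepsilon,1-\varepsilon)$. Two integrations by parts give
\[
L''(x)=\int_0^\infty\frac{2w(x)-w(x+t)-w(x-t)}{t^2}\,dt .
\]
At a negative global minimum of $w$ this is negative, so such a minimum cannot lie in $J$. Outside $J$ we have $w\ge-\rho\sqrt\varepsilon$, because $\mu_V\ge0$ and $\frac\rho2\sigma$ has density $\frac\rho\pi\sqrt{1-x^2}$. So $w\ge-\rho\sqrt\varepsilon$ everywhere, and letting $\varepsilon\to0$ gives $\nu\ge0$.

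With $\psi(t)=\phi(\cos t)$, it follows that
\begin{equation}\label{P1}
\int(\phi')^2d\mu_V\ge\frac\rho\pi\int_{-1}^1\phi'(x)^2\sqrt{1-x^2}\,dx=\frac\rho{2\pi}\int_{-\pi}^\pi\psi'(t)^2dt .
\end{equation}

In the double integral, put $x=\cos t$ and $y=\cos s$. Since $\psi$ is even and
\[
\frac{1-\cos t\cos s}{(\cos t-\cos s)^2}=\frac1{|e^{i(t-s)}-1|^2}+\frac1{|e^{i(t+s)}-1|^2},
\]
that integral equals
\begin{equation}\label{P2}
\frac12\int_{-\pi}^\pi\int_{-\pi}^\pi\frac{(\psi(s+u)-\psi(s))^2}{|e^{iu}-1|^2}\,ds\,du\le\pi\int_{-\pi}^\pi\psi'(t)^2dt .
\end{equation}
Here we used Parseval's identity in $s$ and the bound $|e^{iku}-1|\le|k|\,|e^{iu}-1|$ for integers $k$. Together, \eqref{P1} and \eqref{P2} prove the inequality.

In the stated equality case, $\nu=0$ and $\psi$ has only the frequencies $0$ and $\pm1$. Both \eqref{P1} and \eqref{P2} are then equalities.
\end{proof}

\end{document}
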